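\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathsf{C}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\title[A short proof for cluster tubes]{A short proof of the
classification of torsion pairs in cluster tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm, J\o rgensen and Rubey classified the torsion pairs in a cluster
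tube by periodic Ptolemy diagrams. We give a short proof of their
theorem, which writes each finite diagram as the perpendicular
category of one explicit object. The same elementary lemma leads to a
bijective proof of their formulae for the number of torsion pairs.
\end{abstract}

\maketitle

\section{Introduction}

A torsion pair splits every object of a category into two parts, with
no non-zero morphisms from parts of the first kind to parts of the
second. The notion is due to S.\,Dickson \cite{Dickson} for abelian
categories and to O.\,Iyama and Y.\,Yoshino \cite{IY} for triangulated
ones. In cluster categories of type $A_\infty$ and $A_n$, torsion
pairs are described by collections of arcs called Ptolemy diagrams, as
shown by P.\,Ng \cite{Ng} and by T.\,Holm, P.\,J\o rgensen and
M.\,Rubey \cite{HJRA}, respectively.

This note concerns tubes. Let $\mathsf{T}_n$ be the category of finite
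dimensional nilpotent representations of an oriented $n$-cycle over an
algebraically closed field. Following \cite{BMRRT}, the \emph{cluster
tube} of rank $n$ is
\[
  \C_n=D^b(\mathsf{T}_n)/(\tau^{-1}\circ\Sigma).
\]
It is Hom-finite and Krull-Schmidt, and it is triangulated by a
theorem of B.\,Keller \cite{Keller}. We call a subcategory
\emph{finite} if it has finitely many indecomposable objects up to
isomorphism. Our aim is a short proof of the following classification;
the remaining terms are explained in Section \ref{sec:model}.

\begin{Theorem}[{\cite[thm.\ 1.1 and prop.\ 4.1(a)]{HJR}}]
\label{thm:main}
Every torsion pair in $\C_n$ has exactly one finite half. Moreover,
the following sets are in bijection.
\begin{enumerate}
\item[(i)] Torsion pairs $(\sX,\sX^\perp)$ in $\C_n$ with $\sX$ finite.
\item[(i$'$)] Torsion pairs $({}^\perp\sX,\sX)$ in $\C_n$ with $\sX$
finite.
\item[(ii)] Ptolemy diagrams of the $\infty$-gon which are
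$n$-periodic and have no arc longer than $n$.
\item[(iii)] Sets $\{([a_1],[W_1]),\ldots,([a_r],[W_r])\}$, $r\ge0$,
where $[a_\ell]$ is a vertex of level at most $n-1$ in the
Auslander-Reiten quiver, $[W_\ell]$ is a subset of the wing
$W[a_\ell]$ containing $[a_\ell]$, the $n$-periodic collection
$W_\ell$ of arcs belonging to $[W_\ell]$ is a Ptolemy diagram, and
\[
  \Sigma W[a_k]\cap W[a_\ell]=\emptyset\qquad\text{for }k\neq\ell.
\]
\end{enumerate}
\end{Theorem}

The requirement $[a_\ell]\in[W_\ell]$ is implicit in \cite{HJR}; see
the proof of thm.\ 4.4 and example 5.3 there.

The original proof invokes Ng's description of all collections of arcs
which equal their double non-crossing complement
\cite[lem.\ 3.17]{Ng}. That description is the end of a long chain of
lemmas, with cases according to where infinitely many arcs meet, and a
further argument is needed to adapt it to periodic collections. We do
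not use it, nor the classification in type $A_n$, which underlies the
analogue of Theorem \ref{thm:main} by H.\,Chang and B.\,Zhu \cite{CZ}.
Instead we look only at the finite half. To each vertex we attach the
arc between its two outermost neighbours, and a few lines show that
the diagram consists of the arcs crossing none of these. We quote two
results, both also used in \cite{HJR}: the general criterion of Iyama
and Yoshino, and the description of $\Ext^1$ by crossings.

The formulae counting torsion pairs were obtained in \cite{HJR} from
the structure theorem of \cite{HJRA}, by means of species and Lagrange
inversion. We prove them directly, by identifying the diagrams with
$n$-tuples of words. Binomial coefficients $\binom{N}{p}$ are zero
unless $0\le p\le N$.

\begin{Theorem}[{\cite[thms.\ 1.3 and 5.4]{HJR}}]
\label{thm:count}
The category $\C_n$ has
\[
  \sum_{j\ge0}2^{j+1}\binom{n-1+j}{j}\binom{2n-1}{n-1-2j}
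\]
torsion pairs. Of these,
\[
  2\binom{n-1+k+\ell+m}{n-1,k,\ell,m}\binom{n-1-k-\ell-m}{\ell+m}
\]
have a finite half with $k$ triangles, $\ell$ cliques and $m$ empty
cells per period.
\end{Theorem}

Several ingredients come from earlier work. The arcs between outermost
neighbours, and the last step in the proof of Proposition
\ref{prop:test}, are Ng's \cite[lems.\ 3.2--3.4 and 3.10]{Ng}. Her
cases merge once edges are counted as part of a diagram, a convention
taken from \cite{HJRA}. Related extremal arguments for other infinite
cluster categories are in \cite{CZZ} and \cite{GHJ}, and families of
intervals are described by such outermost neighbours in \cite{BCMR}.
The arcs showing that one half is infinite and the other finite are
those of \cite[prop.\ 3.9]{HJR}. The decomposition into cells is from
\cite{HJRA}, it is phrased in terms of coloured dissections in
\cite{KR}, and the coding of dissections by \L ukasiewicz words is
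classical \cite[sec.\ 5.3]{Stanley}. What we add is the reduction of
both the classification and the cell decomposition to Lemma
\ref{lem:join}, and the bijective count.

Sections \ref{sec:torsion} and \ref{sec:model} fix notation and state
the two quoted results. Theorem \ref{thm:main} is proved in Section
\ref{sec:classification}. Section \ref{sec:count}, which is not needed
for the classification, proves Theorem \ref{thm:count}.

\section{Torsion pairs in a triangulated category}
\label{sec:torsion}

Let $\C$ be a Hom-finite Krull-Schmidt triangulated category.
Subcategories are taken to be full and closed under isomorphisms,
finite direct sums and summands. We write
\[
  \sX^\perp=\{c\mid\Hom(\sX,c)=0\},\qquad
  {}^\perp\sX=\{c\mid\Hom(c,\sX)=0\},
\]
and call subcategories of either form \emph{perpendicular}. They are
closed under extensions, by the long exact $\Hom$ sequences.

A pair $(\sX,\sY)$ of subcategories is a \emph{torsion pair} if
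$\Hom(\sX,\sY)=0$ and every object $c$ fits into a triangle
$x\to c\to y\to\Sigma x$ with $x\in\sX$ and $y\in\sY$. These triangles
show that $\sY=\sX^\perp$ and $\sX={}^\perp\sY$.

\begin{Proposition}[{\cite[prop.\ 2.3]{IY}}]
\label{prop:IY}
Let $\sX$ be closed under extensions. If $\sX$ is contravariantly
finite, then $(\sX,\sX^\perp)$ is a torsion pair. If $\sX$ is
covariantly finite, then $({}^\perp\sX,\sX)$ is a torsion pair.
\end{Proposition}

As $\C$ is Hom-finite, a finite subcategory is both contravariantly
and covariantly finite.

\section{The arc model of a cluster tube}
\label{sec:model}

The vertices of the $\infty$-gon are the integers. A pair $(i,j)$ with
$i<j$ has \emph{length} $j-i$. It is an \emph{edge} if its length is
$1$ and an \emph{arc} otherwise. We write $\{i,j\}$ when the order is
unspecified. The two \emph{sides} of $(i,j)$ are the vertices strictly
between $i$ and $j$ (the \emph{inside}) and the vertices not in
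$[i,j]$. Two pairs \emph{cross} if one has an endpoint on each side of
the other. Equivalently, they have four distinct endpoints, which
alternate when the number line is closed up to a circle. Edges cross
nothing.

The \emph{translates} of $(i,j)$ are the pairs $(i+rn,j+rn)$ with
$r\in\mathbb{Z}$. They form the orbit $[(i,j)]$, and a union of orbits
is called \emph{$n$-periodic}.

\begin{Proposition}[{\cite[sec.\ 2, cor.\ 3.6 and thm.\ 3.8(c)]{BM}}]
\label{prop:BM}
The indecomposable objects of $\C_n$ are indexed by the orbits of
arcs, in such a way that $\Sigma=\tau$ acts by
$(i,j)\mapsto(i-1,j-1)$, and $\Ext^1_{\C_n}([a],[b])\neq0$ if and only
if $a$ crosses a translate of $b$.
\end{Proposition}

Thus subcategories $\sX$ correspond to $n$-periodic collections $\cX$
of arcs, and $\sX$ is finite if and only if the lengths in $\cX$ are
bounded. Let $\nc\cX$ be the collection of arcs crossing no arc of
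$\cX$. By Proposition \ref{prop:BM},
\begin{equation}
\label{eq:perp}
  \sX^\perp\text{ corresponds to }\nc\Sigma\cX,\qquad
  {}^\perp\sX\text{ corresponds to }\nc\Sigma^{-1}\cX.
\end{equation}
So the perpendicular subcategories correspond precisely to the
collections $\nc\cZ$ with $\cZ$ $n$-periodic.

An arc $(i,j)$ \emph{overarches} the pairs $(r,s)$ with
$i\le r<s\le j$, including itself. The arcs among them form the
\emph{wing} $W(i,j)$, and their orbits form the wing $W[(i,j)]$ in the
Auslander-Reiten quiver. The \emph{level} of $[(i,j)]$ is $j-i-1$.

\begin{Definition}
Given a collection $\cX$ of arcs, call two vertices \emph{joined} if
they form an edge or an arc of $\cX$. Then $\cX$ is a \emph{Ptolemy
diagram} if the four endpoints of any two crossing arcs of $\cX$ are
pairwise joined.
\end{Definition}

\begin{Lemma}
\label{lem:nc}
For every collection $\cZ$ of arcs, $\nc\cZ$ is a Ptolemy diagram.
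\end{Lemma}

\begin{proof}
Let $d,e\in\nc\cZ$ cross, and suppose that $(a,b)\in\cZ$ crosses an
arc from an endpoint of $d$ to an endpoint of $e$. Say $d$ has an
endpoint inside $(a,b)$ and $e$ has an endpoint not in $[a,b]$.
Neither crosses $(a,b)$, so $d$ is overarched by $(a,b)$, while $e$
has no endpoint inside $(a,b)$. Then $e$ has no endpoint inside $d$, a
contradiction.
\end{proof}

\section{Classifying the torsion pairs}
\label{sec:classification}

We begin with the observation on which both theorems rest.

\begin{Lemma}
\label{lem:join}
In a Ptolemy diagram $\cX$, let $v$ be joined to two distinct vertices
$p$ and $q$. If $\{r,s\}\in\cX$ crosses $\{p,q\}$, with $r$ on the
side not containing $v$, then $v$ is joined to $r$.
\end{Lemma}

\begin{proof}
This is clear if $s=v$. Otherwise, after interchanging $p$ and $q$ if
necessary, the five vertices lie on the circle in the order
$p,r,q,s,v$, in one direction or the other. So $\{r,s\}$ crosses
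$\{q,v\}$, and the Ptolemy condition applies.
\end{proof}

\begin{Proposition}
\label{prop:test}
Let $\cX$ be a Ptolemy diagram with arcs of bounded length. Let
$\lambda(v)$ and $\rho(v)$ be the smallest and the largest vertex
joined to $v$, and put $t_v=(\lambda(v),\rho(v))$. Then
\[
  \cX=\nc\{t_v\mid v\in\mathbb{Z}\}.
\]
\end{Proposition}

\begin{proof}
Since $v$ is joined to $v\pm1$, the pair $t_v$ is an arc with $v$
inside it. An arc of $\cX$ crossing $t_v$ would have an endpoint not
in $[\lambda(v),\rho(v)]$. By Lemma \ref{lem:join} this endpoint would
be joined to $v$, which is impossible.

Conversely, let $(a,b)$ be an arc crossing neither $t_a$ nor $t_b$.
Then $b\le\rho(a)$ and $\lambda(b)\le a$. If either is an equality,
then $a$ is joined to $b$. If not, then $(\lambda(b),b)$ and
$(a,\rho(a))$ are crossing arcs of $\cX$, and again $a$ is joined to
$b$.
\end{proof}

An arc of $\cX$ is \emph{maximal} if no other arc of $\cX$ overarches
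it. When the lengths are bounded, every arc is overarched by a maximal
one. We say that $(i,j)$ and $(k,l)$ \emph{overlap} if $i<l$ and
$k<j$.

\begin{Lemma}
\label{lem:max}
In an $n$-periodic Ptolemy diagram with arcs of bounded length,
distinct maximal arcs do not overlap, and no arc is longer than $n$.
\end{Lemma}

\begin{proof}
Distinct maximal arcs which overlap must cross, and then the Ptolemy
condition gives an arc overarching both, a contradiction. In
particular a maximal arc $(i,j)$ does not overlap $(i+n,j+n)$, that
is, $j\le i+n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) \emph{The sets} (i), (i$'$) \emph{and} (ii). Either half of a
torsion pair is perpendicular, so it gives a Ptolemy diagram by
\eqref{eq:perp} and Lemma \ref{lem:nc}. If this half is finite, the
diagram belongs to (ii) by Lemma \ref{lem:max}. Conversely, let $\cX$
belong to (ii). The arcs $t_v$ form an $n$-periodic collection, so the
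finite subcategory $\sX$ is perpendicular by Proposition
\ref{prop:test}, and hence closed under extensions. By Proposition
\ref{prop:IY}, both $(\sX,\sX^\perp)$ and $({}^\perp\sX,\sX)$ are
torsion pairs.

(2) \emph{Exactly one half is finite.} Let $(\sX,\sX^\perp)$ be a
torsion pair. By \eqref{eq:perp}, $\sX^\perp$ is finite if and only if
the lengths in $\nc\cX$ are bounded. If $\sX$ is finite, let $c$ be an
endpoint of a maximal arc, or any vertex if $\cX$ is empty. By Lemma
\ref{lem:max}, no vertex $c+kn$ is inside an arc of $\cX$. So
$(c,c+kn)\in\nc\cX$ for all $k\ge2$, and $\sX^\perp$ is infinite. If
$\sX$ is infinite, take $a\in\cX$ longer than $n$. Every arc at least
as long as $a$ has a translate starting inside $a$, and this translate
crosses $a$. So $\sX^\perp$ is finite.

(3) \emph{The sets} (ii) \emph{and} (iii). The wings
$\Sigma W(i,j)=W(i-1,j-1)$ and $W(k,l)$ meet if and only if
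$j-k\ge3$ and $l-i\ge1$. Therefore one of
\[
  \Sigma W(i,j)\cap W(k,l),\qquad \Sigma W(k,l)\cap W(i,j)
\]
is non-empty if and only if the two arcs overlap and
$\max(j-k,l-i)\ge3$. Now $(j-k)+(l-i)$ is the sum of their lengths, so
the last inequality fails only when they are the same arc of length
$2$. Such an arc gives just one pair $([a],[W])$, so this case does
not arise for two different members of a set in (iii). Hence the
conditions on levels and on intersections in (iii) say that the orbits
$[a_\ell]$ are distinct and that no two of their arcs overlap. Call
these arcs the \emph{top arcs}.

If two arcs overlap, then so do any arcs overarching them. So given a
set in (iii), two crossing arcs of $\cX=\bigcup_\ell W_\ell$ lie under
the same top arc, and hence in the same $W_\ell$. Thus $\cX$ belongs
to (ii). The top arcs are its maximal arcs, and $W_\ell$ consists of
its arcs under the translates of $a_\ell$. Conversely, given $\cX$ in
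(ii), define $[a_\ell]$ and $W_\ell$ by this rule. The top arcs do not
overlap, by Lemma \ref{lem:max}. Two crossing arcs of $W_\ell$ again
lie under the same top arc, as do the arcs between their endpoints, so
$W_\ell$ is a Ptolemy diagram. The two constructions are mutually
inverse.
\end{proof}

\begin{Remark}
The proof exhibits a finite half as $\sX={}^\perp(\Sigma t)$ for the
single object $t=[t_1]\oplus\cdots\oplus[t_n]$. For example, let $n=4$
and let $\cX$ consist of the translates of $(0,2)$, $(1,3)$ and
$(0,3)$. Then $t_1=t_2=(0,3)$, $t_3=(0,4)$ and $t_4=(3,7)$.
\end{Remark}

\section{Counting the torsion pairs}
\label{sec:count}

By a \emph{dissection} we mean an $n$-periodic collection $\cD$ of
pairwise non-crossing arcs of length at most $n$. Directly under each
$(a,b)\in\cD$ lies a polygon, its \emph{cell}. Its vertices
$a=c_0<\cdots<c_{d+1}=b$ are those vertices of $[a,b]$ which are
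inside no other arc of $\cD\cap W(a,b)$. Each of its $d+1$ lower sides
$(c_i,c_{i+1})$ is an edge or an arc of $\cD$. We call $d\ge1$ the
\emph{weight} of the cell. Cells of weight $1$ are \emph{triangles}.
A \emph{colouring} declares each of the other cells, $n$-periodically,
to be a \emph{clique} or an \emph{empty cell}.

\begin{Lemma}
\label{lem:cells}
Adding the diagonals of all cliques is a bijection from the coloured
dissections to the set {\rm(ii)} of Theorem \ref{thm:main}.
\end{Lemma}

\begin{proof}
Let $\cX$ arise from $\cD$ in this way. Crossing arcs of $\cX$ are
diagonals of the same clique, so $\cX$ belongs to (ii). Every diagonal
of a clique crosses another one, so $\cD=\cX\cap\nc\cX$. Thus $\cX$
determines $\cD$, and then also the colouring.

Conversely, let $\cX$ belong to (ii) and put $\cD=\cX\cap\nc\cX$. An
arc of $\cX\setminus\cD$ crosses another arc of $\cX$. Extend their
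four endpoints to a maximal set $K$ of pairwise joined vertices, and
regard $K$ as a polygon. Suppose an arc of $\cX$ crosses two
consecutive vertices $\{p,q\}$ of this polygon. It has an endpoint $r$
which $\{p,q\}$ separates from $K\setminus\{p,q\}$. Then $r$ is joined
to $p$ and $q$ by the Ptolemy condition, and to the rest of $K$ by
Lemma \ref{lem:join}. This contradicts maximality. So $K$ is bounded
by edges and arcs of $\cD$, while its diagonals, each crossing another
one, lie in $\cX\setminus\cD$. Hence $K$ is a cell of $\cD$. Colouring
the cells found in this way as cliques, and the other non-triangular
cells as empty, gives back $\cX$.
\end{proof}

Take an alphabet with one letter for each type of cell: a triangle of
weight $1$ and, for each $d\ge2$, a clique and an empty cell of weight
$d$. The weight of a word is the sum of the weights of its letters.
Given a coloured dissection, let $w_v$ be the possibly empty word
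listing the cells with leftmost vertex $v$, from the top down.

\begin{Proposition}
\label{prop:words}
The tuple $(w_1,\ldots,w_n)$ defines a bijection from the coloured
dissections to the $n$-tuples of words of total weight at most $n-1$.
\end{Proposition}

\begin{proof}
Introduce an extra letter $e$ of weight $-1$ for an edge. Call a word
\emph{complete} if it has weight $-1$ and its proper prefixes have
non-negative weight. The complete words are $e$ and the words
consisting of a letter of weight $d\ge1$ followed by $d+1$ complete
words. These $d+1$ words are unique: they end where the running weight
first reaches $d-1,\ldots,0,-1$. By induction, the complete words with
$h$ letters $e$ encode bijectively the coloured dissections of a
polygon with vertices $a,\ldots,a+h$, which is an edge if $h=1$.
Namely, write the top cell, and then the codes for its lower sides
from left to right. The result is $w_a\,e\cdots w_{a+h-1}\,e$.

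The maximal arcs of a coloured dissection, together with the edges
under none of them, form a periodic row of such polygons, say $r\ge1$
per period. Concatenating their codes gives the periodic word
\begin{equation}
\label{eq:word}
  \cdots w_0\,e\,w_1\,e\,w_2\,e\cdots,\qquad w_{v+n}=w_v.
\end{equation}
A period has weight $-r$, so $(w_1,\ldots,w_n)$ has total weight
$n-r\le n-1$.

Conversely, take a tuple of total weight $n-r$ with $r\ge1$, and form
\eqref{eq:word}. Its running weight, measured from a fixed position,
drops by $r$ in each period and by at most $1$ at each letter. So it
visits every integer for a first time. Cutting at these first visits
factorises \eqref{eq:word} into complete words. There is no other such
factorisation, since in any of them the cuts are exactly the places
where the running weight is lower than ever before. By uniqueness the
factorisation is periodic, so each factor contains at most $n$ letters
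$e$. Decoding the factors gives the unique coloured dissection with
the given tuple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Theorem \ref{thm:main}, Lemma \ref{lem:cells} and Proposition
\ref{prop:words}, there are two torsion pairs for each $n$-tuple of
words of total weight at most $n-1$. Write such a tuple as one string
with $n-1$ separators.

Suppose there are $k$ triangles, $\ell$ cliques and $m$ empty cells.
Ignoring weights, these and the separators can be arranged in
$\binom{n-1+k+\ell+m}{n-1,k,\ell,m}$ ways. It remains to choose
$\ell+m$ weights, each at least $2$ and with sum at most $n-1-k$. This
can be done in $\binom{n-1-k-\ell-m}{\ell+m}$ ways, which proves the
second formula.

For the first formula, suppose there are $j$ letters other than
triangles. There are $2^j\binom{n-1+j}{j}$ ways to colour them and to
place them among the separators. After giving each of them weight $2$,
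we have $n-1-2j$ units of weight left. Each unit is added to one of
the $j$ letters, or becomes a triangle in one of the $n+j$ gaps of the
string, or remains unused. The number of ways to distribute $n-1-2j$
units among these $n+2j+1$ places is $\binom{2n-1}{n-1-2j}$.
\end{proof}

\end{document}
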